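\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The Hauptvermutung under timelike Ricci bounds]{Chronological diamonds and the causal set Hauptvermutung under timelike Ricci curvature bounds}
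\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the time separation of a globally hyperbolic spacetime of unit volume can be recovered from the order of finitely many random points. The number of points needed for a given accuracy depends only on the dimension, a lower bound on the timelike Ricci curvature and an upper bound on the timelike diameter. This establishes the Hauptvermutung of causal set theory under an energy condition, with no assumption of bounded geometry. The main step is to show that most small chronological diamonds have almost the Minkowskian volume, at a scale which is uniform over the class.
\bigskip

\noindent
\emph{Keywords:} Lorentzian geometry, timelike Ricci curvature, chronological diamonds, causal sets, prescribed mean curvature
\medskip

\noindent
\emph{MSC2020:} 53C50, 53C23, 53C42, 83C27, 60D05
\end{abstract}

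\maketitle

\section{Introduction}

On a Riemannian manifold, a lower Ricci curvature bound controls the volume of balls in two ways. It makes the volume measure doubling, and, in the absence of collapse, it forces most small balls to have almost the Euclidean volume, at a scale that does not depend on the manifold \cite{CC,Col}. In Lorentzian signature, Che--Gieger--S\"amann \cite{CGS} recently proved a doubling inequality for chronological diamonds. Besides a lower bound on the timelike Ricci curvature they assume an upper bound on the timelike sectional curvature, and they observe that this excludes all smooth unweighted spacetimes of dimension at least three which are not Einstein.

Sharp control of the volume of diamonds is of particular interest, because a diamond is defined by the order alone. Causal set theory \cite{BLMS,Sur} proposes to replace spacetime by a discrete partial order, in which volumes are measured by counting. Its central conjecture, the \emph{Hauptvermutung}, states that two spacetimes which give rise to the same causal set by random sampling are approximately isometric. M\"uller \cite{Mul} showed that this is false for general spacetimes when the number of points is fixed in advance, and suggested that some version might follow from energy conditions together with diameter bounds. In this paper we prove such a version.

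For $n\geq2$, $K\geq0$ and $D>0$, let $\calM(n,K,D)$ be the class of smooth globally hyperbolic $n$-dimensional spacetimes $(M,g)$ whose volume measure $\mfm$ and time separation $\tau$ satisfy
\[
\mfm(M)=1,\qquad \tau\leq D,\qquad \Ric(v,v)\geq-K\quad\text{for all unit timelike }v.
\]
The first condition is a normalisation. The last one holds for all vacuum solutions with cosmological constant at most $K(n-2)/2$ when $n\geq 3$, and for $K=0$ it is the strong energy condition. Nothing is assumed about the Weyl tensor, the injectivity radius or the topology, and the Cauchy hypersurfaces need not be compact.

A \emph{sprinkling} of $M$ is a family $x_1,\dots,x_k$ of independent points with law $\mfm$, i.e.\ a Poisson process conditioned on its cardinality. Its \emph{causal set} is $\{1,\dots,k\}$, ordered by $i\prec j$ if $x_i\ll x_j$. Our main result is the following.

\begin{theorem}\label{thm:main1}
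Let $n\geq2$, $K\geq0$ and $D,\eps>0$. There are a constant $C$ and a rule which assigns to every finite partially ordered set, in terms of its order alone, a function $\hat\tau$ of pairs of its elements, with the following property. For every $M\in\calM(n,K,D)$, with probability at least $1-Ce^{-k/C}$, a sprinkling $x_1,\dots,x_k$ of $M$ satisfies
\[
|\hat\tau(i,j)-\tau(x_i,x_j)|\leq\eps
\]
for all $i$ and all $j$ with at least $\eps k$ successors.
\end{theorem}

The rule is an explicit linear programme, see Definition~\ref{def:estimator}. If one causal set arises as a typical sprinkling of two spacetimes in the class, then the two embeddings induce the same time separations up to $2\eps$, away from the future boundary. We also obtain a statement about the spacetimes themselves. Let $\nu_k(M)$ denote the law of the causal set of a sprinkling with $k$ points.

\begin{theorem}\label{thm:main2}
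For $n\geq2$, $K\geq0$, $D>0$ and $\eps\in(0,1)$ there is $k_1$ such that the following holds. Let $M,M'\in\calM(n,K,D)$ and suppose that, for some $k\geq k_1$, the total variation distance between $\nu_k(M)$ and $\nu_k(M')$ is at most $1-\eps$. Then there is a coupling $\pi$ of $\mfm$ and $\mfm'$ with
\[
\iint|\tau(x,y)-\tau'(x',y')|\,d\pi(x,x')\,d\pi(y,y')\leq\eps.
\]
\end{theorem}

Thus two spacetimes in the class are either almost isometric, or can be told apart with near certainty from a single causal set whose size is known in advance. Neither the curvature bound nor the diameter bound can be dropped, and the conclusion cannot be strengthened to closeness in the unmeasured Gromov--Hausdorff distance, see Section~\ref{ss:examples}.

Doubling could determine $\tau$ at best up to a constant factor. The geometric core of the paper is therefore a sharp formula for the volume of diamonds. Let $\omega$ be the volume of a diamond of unit height in $n$-dimensional Minkowski space, and set $\calT_\eps:=\{x\in M:\mfm(I^+(x))\geq\eps\}$.

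\begin{theorem}\label{thm:main3}
Let $\eps>0$. Every $M\in\calM(n,K,D)$ has a Borel set $X$ with $\mfm(\calT_\eps\setminus X)\leq\eps$ and a Borel function $u\colon M\to[0,1]$, non-decreasing along future causal curves, such that for all $\sigma>0$ and $0<r\leq r_0(n,K,D,\eps,\sigma)$ the set
\[
\calE_{r,\sigma}:=\bigl\{(x,y):x\in X,\ x\ll y,\ u(y)-u(x)\leq r,\ |\mfm(I(x,y))-\omega\,\tau(x,y)^n|>\sigma r^n\bigr\}
\]
satisfies $\mfm\otimes\mfm(\calE_{r,\sigma})\leq\sigma r^n$.
\end{theorem}

For a fixed metric this follows from a Taylor expansion going back to Myrheim \cite{Myr}; the point is that $r_0$ is independent of $M$. In the Riemannian theory such statements rest on harmonic approximations of distance functions \cite{CC}. The d'Alembertian is not elliptic, so we construct a substitute from spacelike hypersurfaces of prescribed mean curvature in $M\times S^1$. The extra dimension is borrowed from the regularised Jang equation \cite{SY} and from elliptic regularisation \cite{Ilm}, and existence rests on Bartnik's gradient estimate \cite{Bar}. Averaging Hessian bounds over the geodesic flow is an idea of Colding \cite{Col}.

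Let us compare these results with earlier work. That order and volume determine a spacetime exactly follows from the theorems of Hawking--King--McCarthy \cite{HKM} and Malament \cite{Mal}. Bombelli \cite{Bom} proposed to compare spacetimes through the laws of their causal sets, and Braun \cite{Bra} proved that $\nu_k(M)=\nu_k(M')$ for all $k$ implies isometry. Braun--S\"amann \cite{BrS} introduced the distortion distances in which Theorem~\ref{thm:main2} is phrased, and raised the question of approximate reconstruction in these distances. M\"uller \cite{Mul} proved a positive result for a different distance, which is built from volumes of causal futures and pasts rather than from $\tau$.

On the other hand, longest chains recover $\tau$ in Minkowski space \cite{BG}. Madsen \cite{Mad1} obtained approximate isometries from embeddings which match longest chains with proper times, as sprinklings of a given spacetime do at high density, and he also reconstructs the curvature tensor \cite{Mad2}. These estimates depend on the smooth geometry of the spacetime. To our knowledge, no previous reconstruction of $\tau$ is uniform under a Ricci curvature bound. We take the dimension as given and make no claim about the rate of convergence.

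\section{Preliminaries}\label{s:prelim}

We use the signature $(-,+,\dots,+)$ and write $|v|=\sqrt{-g(v,v)}$ for causal $v$. Throughout, $M\in\calM(n,K,D)$. Unless stated otherwise, constants $c,C>0$ depend only on $n,K,D$ and on parameters that have been fixed, and never on $M$. A function is \emph{monotone} if it is non-decreasing along future causal curves. For causality theory we refer to \cite{BEE}.

\subsection{Volume comparison}
For $b\in M$ set $\tau_b:=\tau(\cdot,b)$. This function is continuous on $M$, locally Lipschitz on $I^-(b)$, and smooth on an open subset of $I^-(b)$ of full measure \cite{BEE,McC}. There $U_b:=\nabla\tau_b$ is the future unit tangent of the unique maximiser to $b$.

The \emph{rays} of $b$ are the geodesics $s\mapsto\exp_b(s\theta)$, where $\theta$ is a past unit vector and $s$ is less than the cut time. They cover almost all of $I^-(b)$, and $\mfm=J(s,\theta)\,ds\,d\theta$ in these coordinates. The Raychaudhuri equation (see e.g.\ \cite{TG}) yields
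\[
J(s,\theta)\leq(1+Cs^2)s^{n-1},\qquad J(s,\theta)\leq C(s/s')^{n-1}J(s',\theta)\quad\text{for }s'\leq s.
\]
We use the following immediate consequences, as well as their time reversals.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} On maximising vectors with $|v|\leq r$, the Jacobian of $\exp_b$ is at most $1+Cr^2$.
\item\label{V2} The \emph{contraction towards $b$ with ratio $\lambda\in(0,1]$}, which moves points along rays and multiplies $\tau_b$ by $\lambda$, pushes $\mfm|_{I^-(b)}$ forward to a measure at most $C\lambda^{-n}\mfm$. Lowering $\tau_b$ by $s$ along rays pushes $\mfm|_{\{\tau_b\geq2s\}}$ forward to a measure at most $C\mfm$.
\item\label{V3} Let $\varphi\geq0$ vanish where $\tau_b<\eta$ and have integral at most $1$ along each ray. Then $\int\varphi\,d\mfm\leq C(\eta)\mfm(E)\leq C(\eta)$, where $E$ is the union of the pieces $\{s<\eta\}$ of those rays on which $\varphi\not\equiv0$.
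\end{enumerate}

\subsection{The Liouville measure}
Let $\calL$ be the measure on $TM$ obtained from $\mfm$ and the volume forms of the tangent spaces. It is invariant under the geodesic flow, wherever the latter is defined. Write $\gamma_v$ for the geodesic with initial velocity $v$. Almost every pair $x\ll y$ is joined by a unique maximiser $\gamma\colon[0,1]\to M$, and we set $\log_xy:=\gamma'(0)$.

\begin{lemma}\label{lem:liouville}
Let $P$ be a set of chronological pairs and $\calV\subset TM$. Suppose that for almost every pair in $P$ the maximiser satisfies $\gamma'(s)\in\calV$ for a set of $s\in[0,1]$ of measure at least $1/2$. Then $\mfm\otimes\mfm(P)\leq C\calL(\calV)$.
\end{lemma}
\begin{proof}
By \ref{V1} it suffices to bound the Liouville measure of the vectors $\log_xy$ with $(x,y)\in P$. This is at most $2\int_0^1\calL\{v:\gamma_v'(s)\in\calV\}\,ds\leq2\calL(\calV)$.
\end{proof}

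\begin{lemma}\label{lem:thin}
We have $\mfm\otimes\mfm\{0<\tau\leq\eta\}\leq C\eta$ for all $\eta>0$. Moreover, as $\beta\to0$, the measure of $\{(x,y):x\ll y,\ y\notin\calT_\beta\}$ tends to zero uniformly in $M$.
\end{lemma}
\begin{proof}
Such sets exhaust $M$, so we may consider pairs in a compact causally convex set $Z$. Cover $Z$ by finitely many pasts $I^-(b_i)$ and let $h:=\max_i\tau_{b_i}$. Near $Z$ this function is locally Lipschitz with unit timelike gradient almost everywhere, and along a maximiser it decreases by at most $D$. Hence Lemma~\ref{lem:liouville} applies with the set of future timelike vectors over $Z$ satisfying $|v|\leq\eta$ and $|dh(v)|\leq2D$. Its fibres have volume at most $C\eta$, which proves the first claim.

Now let $\tau(x,y)\geq\eta$ and $y\notin\calT_\beta$, and let $w$ be the image of $x$ under the contraction towards $y$ with ratio $\lambda$. The set $\{(w,y):w\ll y,\ w\notin\calT_\beta\}$ has measure at most $\beta$. By \ref{V2}, the pairs $(x,y)$ with $w\notin\calT_\beta$ therefore have measure at most $C\lambda^{-n}\beta$. Next, $\calT_\beta$ meets each future ray of $x$ in an initial segment, and if $w\in\calT_\beta$ then $y$ lies within $\lambda D$ of its end. By \ref{V3}, these pairs have measure at most $C(\eta)\lambda$. Choose $\eta$, $\lambda$ and $\beta$ small, in this order.
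\end{proof}

\section{A lower bound for the volume of chronological diamonds}\label{s:lower}

In this section we prove the part of the doubling property that we need, with no upper curvature bound. It will allow us to treat all pairs in Theorem~\ref{thm:main1}, rather than most of them. The argument follows sublevel sets of the excess function \cite{AG} along two flows, in the spirit of \cite{CN}.

\begin{proposition}\label{prop:lower}
For every $\eta>0$ there is $c>0$ such that $\mfm(I(x,z))\geq c\,\mfm(I^+(z))$ whenever $\tau(x,z)\geq\eta$.
\end{proposition}
\begin{proof}
Let $\ell:=\tau(x,z)$ and $e:=\ell-\tau(x,\cdot)-\tau_z\geq0$ on $I(x,z)$. By the reverse triangle inequality, $e$ does not increase when a point moves towards $x$ or $z$ along a maximiser. Set
\[
E_s:=\{e\leq s\},\qquad E_s^\circ:=E_s\cap\{\tau_z\geq\ell/2\},\qquad v(s):=\mfm(E_s),
\]
and let $s\leq\ell/8$. The contraction towards $x$ with ratio $1/4$ maps $E_s$ into $E^\circ_s$, so $\mfm(E_s^\circ)\geq c\,v(s)$.

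Fix $b\in I^+(z)$. The function $\kappa:=-g(U_z,U_b)$ is both the rate at which $\tau_b$ decreases along $U_z$ and the rate at which $\tau_z$ decreases along $U_b$. By the first property its integral along a ray of $z$ is at most $D$. A ray which meets $E_{2s}$ stays in $E_{2s}$ on its way to $z$, so \ref{V3} gives
\begin{equation}\label{eq:kappa}
\int_{E_{2s}\cap\{\tau_z\geq\ell/4\}}\kappa\,d\mfm\leq C\,v(2s).
\end{equation}
Now move the points of $E_s^\circ$ along $U_b$ for time $\lambda s$, where $\lambda\leq1$. Let $Z_b\subset E_s^\circ$ consist of those points for which $\tau_z$ drops by $s$ or more. Until this happens the moving point lies in $E_{2s}\cap\{\tau_z\geq\ell/4\}$, because $\tau(x,\cdot)$ is monotone. The second property of $\kappa$, together with \ref{V2} and \eqref{eq:kappa}, yields $s\,\mfm(Z_b)\leq C\lambda s\,v(2s)$.

Suppose that
\begin{equation}\label{eq:doublingscale}
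v(2s)\leq2^{n+1}v(s).
\end{equation}
Then, for a small constant $\lambda$, we have $\mfm(Z_b)\leq\mfm(E_s^\circ)/2$ for every $b$. By Fubini's theorem some $w\in E^\circ_s$ lies outside $Z_b$ for a set of $b$ of volume at least $\mfm(I^+(z))/2$. The contraction towards $w$ with ratio $\lambda s/D$ maps this set into $E_{2s}$. Hence \eqref{eq:doublingscale} implies $v(2s)\geq c\,s^n\mfm(I^+(z))$.

Let $s_j:=2^{-j}\ell/8$. Since $e$ is locally Lipschitz and has a zero, $\liminf_{s\to0}v(s)/s^n>0$. So there is a first $j\geq0$ such that $s_j$ satisfies \eqref{eq:doublingscale}, and
\[
\mfm(I(x,z))\geq v(2s_0)\geq2^{(n+1)j}v(2s_j)\geq c\,2^{j}s_0^n\,\mfm(I^+(z)).\qedhere
\]
\end{proof}

\begin{remark}
Let $I_1\subset I_2=I(x,y)$ be diamonds, where $I_1$ has height at least $\eta$ and $\tau(y,o)\geq\eta$ for some $o$. The proposition and its time reversal give $\mfm(I_2)\leq c^{-1}\mfm(I(y,o))\leq c^{-2}\mfm(I_1)$, which is an enlargement property of the kind studied in \cite{CGS}. Their anti-de Sitter example shows that a point such as $o$ is needed.
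\end{remark}

\section{Regularised time separation functions}\label{s:regular}

In this section we replace $-\tau_b$ by a function with an integral Hessian bound. Set $L:=D+2$. If $\nabla u$ is timelike with $|\nabla u|\geq9/10$, then $g+2\,du^2$ is a Riemannian metric, whose norm on vectors and tensors we denote by $|\cdot|_u$.

\begin{proposition}\label{prop:regular}
For every $\eta>0$ there are $\delta_0,C>0$ such that the following holds. Let $b\in M$ and $0<\delta<\delta_0$, let $Z\subset M$ be compact and $W:=I^+(Z)$. Then there is a continuous monotone function $u\colon W\to[-L,L]$ with these properties.
\begin{enumerate}[label=(\roman*)]
\item\label{R1} On $\Omega:=\{|u|<L\}$ the function $u$ is smooth, $-\nabla u$ is future timelike and $|\nabla u|\geq1-C\delta\geq9/10$. For $x\in W$ the set $J^+(x)\cap\{u<L\}$ is relatively compact in $M$.
\item\label{R2} $\int_\Omega|\Hess u|_u^2\,|\nabla u|^{-3}\,d\mfm\leq C/\delta$.
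\item\label{R3} On $W\cap\{\tau_b\geq\eta\}$, outside a set of volume $C\delta^{1/4}$, we have $|u|\leq L-1$ and $du(U_b)\leq1+\delta^{1/4}$.
\end{enumerate}
\end{proposition}

By \ref{R1}, the last inequality forces $-\nabla u$ to be within $C\delta^{1/8}$ of $U_b$ in the rest frame of $U_b$.

For a spacelike hypersurface we write $\nu$ for the future unit normal, $A=\nabla\nu$ for the second fundamental form and $H=\operatorname{tr}A$. The proof uses the gradient estimate of Bartnik \cite[Section~3]{Bar}. We recall his argument, since we need it in all dimensions.

\begin{lemma}\label{lem:bartnik}
Let $Q$ be a compact subset of an $(n+1)$-dimensional spacetime with a temporal function $t$, let $T$ be the future unit normal of its level sets, and let $F$ be smooth. Let $\Sigma\subset Q$ be a compact spacelike hypersurface with $H=F$, whose boundary is empty or a given submanifold of $\{t=0\}$. Then $\kappa:=-g(\nu,T)$ is bounded in terms of the geometry near $Q$, the boundary and $\|F\|_{C^1(Q)}$.
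\end{lemma}
\begin{proof}
In this proof constants depend on the data just listed, and $\nabla,\Delta$ refer to $\Sigma$. The tangential part $T^\top$ has norm $\sqrt{\kappa^2-1}$ and is parallel and comparable to $\nabla t$. The Gauss--Codazzi equations give
\[
\Delta t=O(\kappa^2),\qquad\nabla\kappa=-A(T^\top)+O(\kappa^2),\qquad\Delta\kappa=\kappa|A|^2+O(\kappa^3+\kappa^2|A|).
\]
Let $e:=T^\top/|T^\top|$ and consider $\log\kappa\pm\lambda t$ for large $\lambda$. At an interior maximum with $\kappa\geq2$, the vector $\nabla\kappa$ is parallel to $e$ and $|\nabla\kappa|/\kappa=\lambda|\nabla t|\geq c\lambda\kappa$. Thus $|A(e,e)|\geq|\nabla\kappa|/\kappa-C\kappa$. Since $|A|^2\geq(1+1/n)A(e,e)^2-C$, we get $\Delta\log\kappa\geq(c\lambda^2-C)\kappa^2$. This contradicts $\Delta\log\kappa\leq\lambda|\Delta t|\leq C\lambda\kappa^2$.

If neither function has an interior maximum, both are maximal at one point of $\partial\Sigma$. If $\kappa\geq2$ there, then $e$ is normal to $\partial\Sigma$ and $|e(\kappa)|\geq\lambda\kappa|\nabla t|\geq c\lambda\kappa^2$. But $A(e,e)=H-\operatorname{tr}_{\partial\Sigma}A=O(\kappa)$, so $e(\kappa)=O(\kappa^2)$, again a contradiction. Hence $\kappa\leq2\exp(2\lambda\max_Q|t|)$.
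\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
\emph{Step 1: the data.} By \cite{BeS} we may write $M=\RR\times S_0$, where the first coordinate $t$ is temporal, its level sets are Cauchy, and $\partial_t$ is orthogonal to them. Choose a compact causally convex set $Y\subset W\cap\{\tau_b\geq\eta\}$ which omits volume at most $\delta$. Choose $t_0$ with $|t|<t_0-1$ on $Y\cup Z$, and a compact smooth domain $S\subset S_0$ such that
\begin{equation}\label{eq:S}
J^\pm(Y\cup Z)\cap\{|t|\leq t_0\}\subset\RR\times\operatorname{int}S.
\end{equation}
Set $Q:=[-t_0,t_0]\times S$. Call a function $f$ \emph{steep} if $-\nabla f$ is future timelike with $|\nabla f|\geq1$. This is a convex condition, preserved by adding monotone functions.

There is a smooth steep $f$ near $Q$ with $|f+\tau_b|\leq\delta$ on $Y$. Indeed, cover $Q\cap\{\tau_b\leq\eta/2\}$ by finitely many sets $\{\tau(p_i,\cdot)>\eta_i\}$ with $\eta_i>0$ and $\tau_b(p_i)<\eta$. Then
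\[
-\max(\tau_b,\eta/2)+\sum_i\max(\tau(p_i,\cdot)-\eta_i,0)
\]
is locally Lipschitz, steep almost everywhere near $Q$, and equal to $-\tau_b$ on $Y$. Mollify in charts, glue with a partition of unity, and multiply by a constant slightly greater than $1$. By adding a non-decreasing function of $t$ which vanishes on $Y$, we can moreover make $\pm f$ as large as we like on $\{t=\pm t_0\}$.

Give $M\times(\RR/4L\mathbb Z)$ the metric $g+2\,dz^2$ and let $E:=\partial_z/\sqrt2$, a parallel unit field. Choose a smooth function $\zeta$ on the circle which is invariant under the reflection $z\mapsto2L-z$, with $\zeta(z)=z$ for $|z|\leq L-1$ and $0<\zeta'\leq1$ for $|z|<L$. Set
\[
w:=\sqrt2\,(f-\zeta(z)).
\]
A future unit vector has the form $\nu=V+NE$ with $V\in TM$ and $|V|^2=1+N^2$. Therefore
\begin{equation}\label{eq:steep}
\nu(w)\geq\sqrt{2+2N^2}-|N|\geq1,\qquad\text{and}\qquad\Ric(\nu,\nu)\geq-5K\ \text{ if }|N|\leq2.
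\end{equation}
We choose $f$ so that $w/\delta$ is greater than the mean curvature of $\{t=t_0\}$ on that slice, and less than the mean curvature of $\{t=-t_0\}$ on that slice.

\emph{Step 2: a hypersurface with $H=w/\delta$.} Let $H_0(y)$ be the mean curvature of $\{t=0\}$ and $w_0:=Rt+\delta H_0(y)$. For large $R$ the function $w_0/\sqrt2$ is steep on $Q$, and $w_0$ satisfies the same inequalities at $t=\pm t_0$. For $s\in[0,1]$ let $w_s:=(1-s)w_0+sw$. It also satisfies these inequalities and \eqref{eq:steep}.

We look for a smooth spacelike graph $\Sigma=\{t=\theta(y,z)\}$ over $S\times(\RR/4L\mathbb Z)$, invariant under the reflection, with
\[
H=w_s/\delta,\qquad\theta=0\text{ over }\partial S,\qquad|\theta|<t_0,\qquad|N|<2,
\]
where $N$ is the $E$-component of the normal. For $s=0$ take $\theta=0$. Under normal variations, the linearisation of $H-w_s/\delta$ is $\Delta-q$, where
\[
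q:=|A|^2+\Ric(\nu,\nu)+\nu(w_s)/\delta\geq|A|^2+1/\delta-5K.
\]
For small $\delta$ we have $q>0$. So the Dirichlet problem for $\Delta-q$ is uniquely solvable, and the set of $s$ for which $\Sigma$ exists is open.

Since $E$ is Killing, $\Delta N=(|A|^2+\Ric(\nu,\nu))N+E^\top(H)$. Inserting $E^\top=E+N\nu$ gives
\begin{equation}\label{eq:jacobi}
\Delta N=qN-s\zeta'/\delta,\qquad N=0\text{ on }\partial\Sigma.
\end{equation}
The maximum principle yields
\begin{equation}\label{eq:Nbound}
|N|\leq(1-5K\delta)^{-1}<2.
\end{equation}
By Lemma~\ref{lem:bartnik} the quasilinear equation for $\theta$ is elliptic uniformly in $s$. The global H\"older gradient estimate and Schauder theory \cite[Chapters~13 and~6]{GT} then bound all derivatives of $\theta$. These bounds depend on $M$, which is harmless. A limit of solutions cannot touch $\{t=\pm t_0\}$, by comparison of mean curvatures, and it satisfies \eqref{eq:Nbound}. So the set of $s$ is closed as well. From now on $s=1$.

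\emph{Step 3: the function $u$.} Let $\Sigma^+:=\Sigma\cap\{|z|\leq L\}$. By symmetry $N=0$ at $z=\pm L$, so \eqref{eq:jacobi} and the maximum principle give $N>0$ in the interior of $\Sigma^+$. As $N$ has the sign of $\partial_z\theta$, this interior is a graph $z=u(t,y)$ over an open subset of $M$. Extend $u$ by $L$ above this subset and by $-L$ below it, and by $L$ on $\{t\geq t_0\}$. By \eqref{eq:S} this defines a continuous function on $W$. It is monotone because the hypersurfaces $\{t=\theta(\cdot,z)\}$ are spacelike, and $u<L$ implies $t<t_0$.

On the graph the induced metric is $g+2\,du^2$, and
\[
N=(2|\nabla u|^2-1)^{-1/2},\qquad|A|^2=2N^2|\Hess u|_u^2,\qquad d\mfm=N\,d\mathrm{vol}_\Sigma.
\]
Thus \ref{R1} follows from \eqref{eq:Nbound}. Multiplying \eqref{eq:jacobi} by $N$ and integrating over $\Sigma^+$, we find
\[
\int_{\Sigma^+}|A|^2N^2\,d\mathrm{vol}_\Sigma\leq\frac1\delta\int_{\Sigma^+}N\,d\mathrm{vol}_\Sigma\leq\frac{\mfm(M)}\delta,
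\]
which is \ref{R2}.

\emph{Step 4: comparison with $\tau_b$.} Let $\rho:=\sqrt\delta$ and let $\gamma\colon[-\rho,\rho]\to Y$ be a piece of a ray of $b$, parametrised by proper time towards the future. We claim that $x:=\gamma(0)$ satisfies
\begin{equation}\label{eq:close}
|u(x)+\tau_b(x)|\leq C\rho.
\end{equation}
Let $|z|\leq D+1/2$ and suppose $u(x)\leq z$, so that $(x,z)$ lies on or below $\Sigma$. The point $p:=(\gamma(-\rho),z-\rho/2)$ has time separation at least $\rho/\sqrt2$ from $(x,z)$, and
\[
w(p)\geq w(x,z)-\rho/\sqrt2-3\delta.
\]
The time separation from $p$ attains its maximum $\ell\in[\rho/\sqrt2,D]$ on $\Sigma$ at some point $p'$, and $p'\notin\partial\Sigma$ by \eqref{eq:S}. A maximiser from $p$ to $p'$ is normal to $\Sigma$, so its constant $E$-component is at most $2$ in modulus. By \eqref{eq:steep} and the second variation formula, $H(p')\leq n/\ell+5K\ell/3\leq C/\rho$. The maximiser stays over $Q$, so \eqref{eq:steep} also gives
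\[
C\rho\geq\delta H(p')=w(p')\geq w(p)+\ell\geq w(x,z)-3\delta.
\]
Hence $u(x)\leq z$ implies $f(x)-z\leq C\rho$, which shows $u(x)\geq f(x)-C\rho$. The time-reversed argument gives the upper bound, and \eqref{eq:close} follows.

Each ray of $b$ meets $Y$ in an interval. Remove a piece of length $\rho$ from either end. By \eqref{eq:close}, on the remaining interval $|u|\leq L-1$ and $\int(du(U_b)-1)\leq C\rho$. Since $du(U_b)\geq|\nabla u|\geq1-C\delta$, the part where $du(U_b)>1+\delta^{1/4}$ has length at most $C\delta^{1/4}$. Now \ref{V3} gives \ref{R3}.
\end{proof}

\section{The volume of small diamonds}\label{s:small}

In this section we prove Theorem~\ref{thm:main3}. We first use the functions of Proposition~\ref{prop:regular} as coordinates. Given such functions $u_1,\dots,u_n$ on a common set $W$, write $\Phi:=(u_1,\dots,u_n)$ and $G_{ij}:=g(\nabla u_i,\nabla u_j)$, and define
\[
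\calG(\Lambda):=\{x\in W:|u_i|\leq L-1/\Lambda\text{ and }|G_{ij}|\leq\Lambda\text{ for all }i,j,\ \ |\det G|\geq1/\Lambda\}.
\]
On $\calG(\Lambda)$ the norms $|v|_{u_i}$ and the Euclidean norm of $d\Phi(v)$ are equivalent, with constants depending on $\Lambda$.

\begin{lemma}\label{lem:frames}
For every $\eps>0$ there are $m,\Lambda,\eta,\delta$, independent of $M$, and $m$ such $n$-tuples of functions on a common $W$, whose sets $\calG(\Lambda)$ cover $\calT_\eps$ up to volume $\eps$.
\end{lemma}
\begin{proof}
Let $B_x:=\{b:\tau(x,b)\geq\eta\}$. By Lemma~\ref{lem:thin} we can choose $\eta$ so that $\mfm(B_x)\geq\eps/2$ for all $x\in\calT_\eps$ outside a set of volume $\eps/4$. For fixed $b,b'$, the function $-g(U_b,U_{b'})$ on $I^-(b')$ has integral at most $D$ along each ray of $b$. By \ref{V3} and Markov's inequality, outside a further set of volume $\eps/4$,
\[
\iint_{B_x\times B_x}|g(U_b,U_{b'})(x)|\,d\mfm(b)\,d\mfm(b')\leq C.
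\]
Fix such an $x$. For half of the tuples $(b_1,\dots,b_n)\in B_x^n$, all the products $|g(U_{b_i},U_{b_j})|$ at $x$ are bounded by a constant. By \ref{V1}, the map $b\mapsto U_b(x)$ pushes $\mfm|_{B_x}$ forward to a measure with bounded density on the unit hyperboloid. In a hyperbolic ball of fixed radius about $U_{b_1}$, the measure of the tuples with small Gram determinant tends to zero with the threshold. So there are $\Lambda\geq1$ and $c>0$ such that, for a set of tuples in $B_x^n$ of measure at least $c$, the Gram matrix of the $U_{b_i}(x)$ has entries bounded by $\Lambda/2$ and determinant at least $2/\Lambda$ in modulus.

Take $m$ with $(1-c)^m\leq\eps/4$. Choosing $m$ tuples independently from $M^n$ and using Fubini's theorem, we find tuples one of which has this property at each $x\in\calT_\eps$ outside a set of volume $3\eps/4$. Apply Proposition~\ref{prop:regular} to these $mn$ points, with $\delta$ small and $W$ large.
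\end{proof}

Next we show that $du$ is almost parallel along most short geodesics. Let $u$ be as in Proposition~\ref{prop:regular}. A vector $v$ based in $\Omega$ is \emph{$\sigma$-bent} if, for some $s\in[-1,1]$, the geodesic $\gamma_v$ exists and lies in $\Omega$ between the times $0$ and $s$, and carries a parallel field $V$ with
\[
|V(0)|_u=1\qquad\text{and}\qquad|du(V(s))-du(V(0))|\geq\sigma.
\]
Note that $|v|_u\leq\sqrt2\,du(v)$ for future causal $v$. Set $\sigma_0:=1/20$. If such a $v$ is not $\sigma_0$-bent, then $du(\gamma_v')\leq2\,du(v)$ on $[-1,1]$ for as long as $\gamma_v$ stays in $\Omega$.

\begin{lemma}\label{lem:bent}
Let $\sigma\leq\sigma_0$. The $\sigma$-bent future timelike vectors $v$ with $du(v)\leq\rho$, based in $\Omega\cap\{|\nabla u|\leq\Lambda_1\}$, have Liouville measure at most $C(\Lambda_1,\delta)\rho^{n+1}/\sigma$.
\end{lemma}
\begin{proof}
We have $|du(V)|\leq2|V|_u$ for all vectors $V$. So, up to the first time at which the deviation $\sigma$ is reached, parallel transport changes $|\cdot|_u$ by a factor at most $2$. During this time $\gamma_v'$ therefore lies in a set $\calV$ of the form $\{|\nabla u|\leq C\Lambda_1,\ |\cdot|_u\leq C\rho\}$. Since $(du(V))'=\Hess u(\gamma_v',V)$,
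\[
\sigma\leq C\rho\int_{-1}^1\bigl(1_{\calV}\,|\Hess u|_u\bigr)(\gamma_v'(s))\,ds,
\]
where the integrand is zero if $\gamma_v(s)$ is undefined. Integrate over the bent vectors and use the invariance of $\calL$. The fibres of $\calV$ have volume at most $C\rho^n$, and Proposition~\ref{prop:regular}\ref{R2} bounds the integral of $|\Hess u|_u$ over its base.
\end{proof}

We can now prove a local version of Theorem~\ref{thm:main3}. Fix one of the tuples in Lemma~\ref{lem:frames} and let
\[
P_r:=\{(x,y):x\in\calG(2\Lambda),\ x\ll y,\ u_1(y)-u_1(x)\leq r\}.
\]
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $r\to0$ and are uniform in $M$ and in the points involved.

\begin{proposition}\label{prop:local}
There is a set $P_r'\subset P_r$ with $\mfm\otimes\mfm(P_r\setminus P'_r)=o(r^n)$ such that
\[
\int_{\{(x,y)\in P_r':\,x\in\calG(\Lambda)\}}\bigl|\mfm(I(x,y))-\omega\,\tau(x,y)^n\bigr|\,d\mfm\otimes\mfm=o(r^{2n}).
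\]
\end{proposition}
\begin{proof}
\emph{Step 1: most geodesics are straight.} The maximiser $\gamma$ of a pair in $P_r$ lies in $\{|u_1|<L\}$, has length at most $2r$, and satisfies $du_1(\gamma')\leq2r$ for at least half of the times. Let $\calV$ consist of the future timelike vectors with $du_1(v)\leq2r$ which are $\sigma_0$-bent for $u_1$ or are based where $|\nabla u_1|>\Lambda_1$. The cone $\{du_1\leq2r\}$ in a tangent space has volume $Cr^n|\nabla u_1|^{-n}$. So Lemma~\ref{lem:bent} gives
\[
\calL(\calV)\leq C\Lambda_1^{-n}r^n+C(\Lambda_1)r^{n+1}.
\]
If $du_1(\gamma'(0))>4r$, then $\gamma'(s)\in\calV$ whenever $du_1(\gamma'(s))\leq2r$. Since $\Lambda_1$ is arbitrary, Lemma~\ref{lem:liouville} shows that such pairs have measure $o(r^n)$.

For the other pairs $|\log_xy|_{u_i}\leq Cr$ for all $i$, because $x\in\calG(2\Lambda)$. Let $P_r'$ consist of the pairs in $P_r$ with a unique maximiser, such that $du_1(\log_xy)\leq4r$ and $\log_xy$ is not $\sqrt r$-bent for any $u_i$. By Lemma~\ref{lem:bent} and \ref{V1}, $P_r\setminus P_r'$ has measure $o(r^n)$. For $(x,y)\in P_r'$ each $u_i$ varies by $O(r)$ along $\gamma$, so $\gamma$ stays where $\Phi$ is smooth, and
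\begin{equation}\label{eq:straight}
\Phi(y)-\Phi(x)=d\Phi_x(\log_xy)+O(r^{3/2}),\qquad G(y)=G(x)+O(\sqrt r).
\end{equation}
Write $Y_x:=\{y:(x,y)\in P_r'\}$. If $x\in\calG(\Lambda)$, then $Y_x\subset\calG(2\Lambda)$. The initial and final velocities of $\gamma$ satisfy $du_1\leq8r$, so \ref{V1} gives
\begin{equation}\label{eq:sections}
\mfm(Y_x)\leq Cr^n,\qquad\mfm\{x:y\in Y_x\}\leq Cr^n.
\end{equation}

\emph{Step 2: most line segments lift.} For $x\in\calG(2\Lambda)$, transport $g_x$ to $\RR^n$ by $d\Phi_x$. This gives a time-oriented Minkowski product with norm $|\cdot|_x$ and volume measure $\lambda_x$. Let $C_x$ be the set of future causal $a\in\RR^n$ with $a_1\leq r$. Its elements are $O(r)$.

Where $\det G\neq0$, let $\xi_a$ be the vector field with $d\Phi(\xi_a)=a$. Its flow preserves the pull-back of Lebesgue measure, which is $|\det G|^{1/2}\mfm$. Say that $a\in C_x$ \emph{lifts at $x$} if $|a|_x^2>r^{9/4}$ and the flow line of $\xi_a$ from $x$ exists up to time $1$ with $|G-G(x)|<\sqrt r$ throughout. Denote its endpoint by $\Psi_x(a)$.

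The condition $|a|_x^2>r^{9/4}$ excludes a part of $C_x$ of measure $o(r^n)$. If it holds, the flow line is future timelike as long as $|G-G(x)|\leq\sqrt r$. By Proposition~\ref{prop:regular}\ref{R1} it then stays in a compact subset of $\calG(4\Lambda)$. So it continues until time $1$ or until $|G-G(x)|=\sqrt r$. On $\calG(4\Lambda)$ we have $|dG(\xi_a)|\leq Cr\sum_i|\Hess u_i|_{u_i}$. By invariance of the measure and Proposition~\ref{prop:regular}\ref{R2}, for each fixed $a$ the second alternative occurs only for a set of $x$ of volume $O(\sqrt r)$.

Together with Step 1, this shows that
\[
e(x):=\mfm\{y:(x,y)\in P_r\setminus P_r'\}+\lambda_x\{a\in C_x:a\text{ does not lift at }x\}
\]
has integral $o(r^n)$ over $\calG(2\Lambda)$. By \eqref{eq:sections},
\begin{equation}\label{eq:error}
\bar e(x):=r^ne(x)+\int_{Y_x}e\,d\mfm\qquad\text{satisfies}\qquad\int_{\calG(\Lambda)}\bar e\,d\mfm=o(r^{2n}).
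\end{equation}
Moreover $\Phi(\Psi_x(a))=\Phi(x)+a$. Hence $\Psi_x$ is injective, its Jacobian with respect to $\lambda_x$ and $\mfm$ is $1+o(1)$, and $(x,\Psi_x(a))\in P_r$.

\emph{Step 3: the upper bound.} Fix $x\in\calG(\Lambda)$ and set $d(y):=\mfm(I(x,y))-\omega\,\tau(x,y)^n$. Let $y\in Y_x$ and consider the points $w\in I(x,y)$ with $w\in Y_x$ and $y\in Y_w$. Applying \eqref{eq:straight} to the three pairs, we see that $\log_xy-\log_xw$ lies within $O(r^{3/2})$ of the future cone of $T_xM$. So $\log_xw$ lies in a diamond of $T_xM$ with tips $0$ and $\log_xy+O(r^{3/2})$. By \ref{V1} these $w$ have volume at most $\omega\,\tau(x,y)^n+o(r^n)$.

For any other $w\in I(x,y)$, either $(x,w)\in P_r\setminus P_r'$, or $w\in Y_x$ and $(w,y)\in P_r\setminus P_r'$. Integrating over $y$ gives
\begin{equation}\label{eq:upper}
\int_{Y_x}\max(d,0)\,d\mfm\leq C\bar e(x)+o(r^{2n}).
\end{equation}

\emph{Step 4: the lower bound.} The set of $(a,a')\in C_x\times C_x$ with $a+a'\in C_x$ has measure
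\[
v_x:=\int_{C_x}\omega\,|a|_x^n\,d\lambda_x(a).
\]
We keep only those $(a,a')$ for which $a$ lifts at $x$, $w:=\Psi_x(a)\in Y_x$, $a'$ lifts at $w$, and $y:=\Psi_w(a')\in Y_x$. The first two conditions remove measure at most $Cr^ne(x)$. Since $\lambda_x(C_x\setminus C_w)=o(r^n)$, the third removes at most $C\int_{Y_x}e\,d\mfm+o(r^{2n})$. For fixed $a$, the map $\Psi_w$ is injective with Jacobian close to $1$ and $(x,y)\in P_r$, so the fourth removes at most $Cr^ne(x)$.

On what remains, $(a,a')\mapsto(w,y)$ is injective with Jacobian $1+o(1)$, and $w\in I(x,y)$. Therefore
\[
\int_{Y_x}\mfm(I(x,y))\,d\mfm(y)\geq v_x-C\bar e(x)-o(r^{2n}).
\]
On the other hand, $du_1(\log_xy)\leq r+O(r^{3/2})$ on $Y_x$ by \eqref{eq:straight}, so \ref{V1} gives
\[
\int_{Y_x}\omega\,\tau(x,y)^n\,d\mfm(y)\leq v_x+o(r^{2n}).
\]
Thus $\int_{Y_x}d\,d\mfm\geq-C\bar e(x)-o(r^{2n})$. With \eqref{eq:upper} we get $\int_{Y_x}|d|\,d\mfm\leq C\bar e(x)+o(r^{2n})$, and \eqref{eq:error} finishes the proof.
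\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $X$ be the union of the $m$ sets $\calG(\Lambda)$ in Lemma~\ref{lem:frames}. Let $u$ be the average of the functions $(u_i+L)/2L$ over all $mn$ functions, extended by zero outside $W$. It is monotone because $W$ is a future set. If $x\in X$, $x\ll y$ and $u(y)-u(x)\leq r$, then each $u_i$ increases by at most $2Lmnr$ from $x$ to $y$. Apply Proposition~\ref{prop:local} at this scale to each tuple, and use Markov's inequality.
\end{proof}

\section{Causal sets}\label{s:causal}

\subsection{Recovering the time separation}
Theorem~\ref{thm:main3} suggests cutting a geodesic into short links and measuring each link by counting. A single chain could consist entirely of exceptional links, so we use random chains that are well spread out.

\begin{definition}\label{def:estimator}
Fix $\Gamma\geq1$ and an integer $p\geq2$. In a partially ordered set with $k$ elements, let $k_{\alpha\beta}$ be the number of elements strictly between $\alpha$ and $\beta$, and set
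\[
\ell(\alpha,\beta):=\min\Bigl\{\Bigl(\frac{k_{\alpha\beta}}{\omega k}\Bigr)^{1/n},\ \frac Dp\Bigr\}.
\]
A probability distribution on the chains $i\prec\alpha_0\prec\dots\prec\alpha_p\prec j$ is \emph{diffuse} if each $\alpha_l$ takes any given value with probability at most $\Gamma/k$, and each link $(\alpha_l,\alpha_{l+1})$ takes any given value with probability at most $\Gamma p^n/k^2$. We define
\[
\hat\tau(i,j):=\max\ \mathbb E\sum_{l=0}^{p-1}\ell(\alpha_l,\alpha_{l+1})\in[0,D],
\]
where the maximum is over all diffuse distributions, and $\hat\tau(i,j):=0$ if there are none.
\end{definition}

We say that an event is \emph{likely} if it has probability at least $1-Ce^{-k/C}$. We repeatedly use McDiarmid's inequality \cite{McD}: if a function of $k$ independent variables changes by at most $C/k$ when one variable is changed, then it is likely to be within any fixed positive distance of its mean. An intersection of polynomially many likely events is likely.

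\begin{lemma}\label{lem:exist}
For every $\eps>0$ there is $\Gamma$ such that, for every $p\geq2$, the following is likely. For all $i,j$ with $\tau(x_i,x_j)\geq\eps$ and $x_j\in\calT_{\eps/2}$ there is a diffuse distribution on chains from $i$ to $j$, all of whose links satisfy
\begin{equation}\label{eq:links}
\bigl(\tau(x_i,x_j)-\eps/2\bigr)/p\leq\tau(x_{\alpha_l},x_{\alpha_{l+1}})\leq D/p.
\end{equation}
\end{lemma}
\begin{proof}
Condition on $x_i=x$ and $x_j=z$. Take $x',z'$ on a maximiser from $x$ to $z$ with $\tau(x,x')=\tau(z',z)=\eps/4$. By Proposition~\ref{prop:lower}, $I(x,x')$ and $I(z',z)$ have volume at least $c$. Choose $y_0$ and $y_p$ independently and uniformly in these two diamonds, and let $y_0,\dots,y_p$ divide the maximiser between them into equal parts. The links satisfy the bounds in \eqref{eq:links}.

Each $y_l$ is obtained from one endpoint by a contraction towards the other with ratio at least $1/2$. The pair $(y_l,y_{l+1})$ is obtained from $(y_0,y_p)$ by contracting $y_0$ towards $y_p$ with ratio $(p-l)/p$, and then $y_p$ towards $y_l$ with ratio $1/(p-l)$. By \ref{V2}, the densities $\varrho_l$ of $y_l$ and $\varrho_{l,l+1}$ of $(y_l,y_{l+1})$ satisfy
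\[
\varrho_l\leq\Gamma/8,\qquad\varrho_{l,l+1}\leq\Gamma p^n/8,
\]
for some $\Gamma$ independent of $p$.

The Markov chain with these two-point laws has density
\[
\varrho_{0,1}(y_0,y_1)\prod_{l=1}^{p-1}\frac{\varrho_{l,l+1}(y_l,y_{l+1})}{\varrho_l(y_l)}.
\]
Let $\varrho$ be its restriction to the set where $\varrho_l(y_l)\geq1/(2p)$ for $0<l<p$. Then $\varrho$ has mass at least $1/2$ and is bounded in terms of $\Gamma$ and $p$. It is carried by chains in $I(x,z)$ whose links obey \eqref{eq:links}.

Give the chain $(\alpha_0,\dots,\alpha_p)$ the weight $\varrho(x_{\alpha_0},\dots,x_{\alpha_p})$. Apply McDiarmid's inequality, conditioning also on the prescribed points where there are any. It is likely that the total weight is at least $k^{p+1}/4$, that the weight of the chains with a prescribed $\alpha_l$ is at most $\Gamma k^p/4$, and that the weight of those with a prescribed $l$-th link is at most $\Gamma p^nk^{p-1}/4$. The normalised weights then form a diffuse distribution.
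\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Take $\Gamma$ from Lemma~\ref{lem:exist} and let $R:=10D/\eps$. Choose $\eps_1\leq\eps/2$ and $\sigma$ so small that
\[
2\Gamma D(\eps_1+\sigma R^n)\leq\eps/10,\qquad(2\sigma/\omega)^{1/n}R\leq\eps/10.
\]
Let $X$ and $u$ be given by Theorem~\ref{thm:main3} for $\eps_1$, and choose $p$ so that $r:=R/p\leq r_0$. Neither $\Gamma$ nor $p$ depends on $M$. Besides the conclusion of Lemma~\ref{lem:exist}, the following events are likely:
\begin{itemize}
\item every $j$ with at least $\eps k$ successors has $x_j\in\calT_{\eps/2}$;
\item at most $2\eps_1k$ points of the sprinkling lie in $\calT_{\eps/2}\setminus X$;
\item at most $2\sigma r^nk^2$ pairs lie in $\calE_{r,\sigma}$;
\item $|k_{\alpha\beta}/k-\mfm(I(x_\alpha,x_\beta))|\leq\sigma r^n$ for all $\alpha,\beta$.
\end{itemize}
Assume them, let $j$ have at least $\eps k$ successors, and consider any diffuse distribution on chains from $i$ to $j$. All points of these chains lie in $\calT_{\eps/2}$. Call a link $(\alpha,\beta)$ \emph{bad} if $x_\alpha\notin X$, or $(x_\alpha,x_\beta)\in\calE_{r,\sigma}$, or $u(x_\beta)-u(x_\alpha)>r$. Each link is of one of the first two kinds with probability at most $2\Gamma(\eps_1+\sigma R^n)$. As $u$ is monotone with values in $[0,1]$, a chain has at most $p/R$ links of the third kind.

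The quantity $|\ell(\alpha,\beta)-\min\{\tau(x_\alpha,x_\beta),D/p\}|$ is always at most $D/p$. On a link which is not bad it is at most $(2\sigma/\omega)^{1/n}r$. Hence
\[
\mathbb E\sum_{l}\bigl|\ell(\alpha_l,\alpha_{l+1})-\min\{\tau(x_{\alpha_l},x_{\alpha_{l+1}}),D/p\}\bigr|\leq3\eps/10.
\]
The reverse triangle inequality now gives $\hat\tau(i,j)\leq\tau(x_i,x_j)+\eps$. If $\tau(x_i,x_j)\geq\eps$, the distribution of Lemma~\ref{lem:exist} gives $\hat\tau(i,j)\geq\tau(x_i,x_j)-\eps$. Otherwise this inequality is trivial.
\end{proof}

\subsection{Comparing two spacetimes}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We first find parameters $\Gamma,p$ and a size $k_0$, independent of $M$, such that a sprinkling with $k_0$ points satisfies
\begin{equation}\label{eq:mean}
\mathbb E\,|\hat\tau(1,2)-\tau(x_1,x_2)|\leq\eps^2/32.
\end{equation}
Both terms vanish unless $x_1\ll x_2$, and both lie in $[0,D]$. By Lemma~\ref{lem:thin}, the case $x_2\notin\calT_\beta$ contributes arbitrarily little if $\beta$ is small. If $x_2\in\calT_\beta$, then the element $2$ is likely to have $\beta k_0/2$ successors. So \eqref{eq:mean} follows from Theorem~\ref{thm:main1}, applied with a sufficiently small accuracy parameter.

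In a sprinkling with $k>k_0$ points, call the first $k_0-2$ points \emph{markers}. The \emph{type} of $x\in M$ records which markers lie in its past and which in its future. There are at most $3^{k_0}$ types. Adjoin two points $x,y$ to the markers and compute $\hat\tau$ for this pair. Only the elements between $x$ and $y$ enter Definition~\ref{def:estimator}. The result is therefore a function $\Theta$ of the types of $x$ and $y$, and $\Theta$ is determined by the order of the markers.

By \eqref{eq:mean} and Markov's inequality, with probability at least $1-\eps/8$,
\[
\iint|\Theta(\operatorname{type}x,\operatorname{type}y)-\tau(x,y)|\,d\mfm(x)\,d\mfm(y)\leq\eps/4.
\]
For $k\geq k_1(k_0,\eps,D)$, again with probability at least $1-\eps/8$, the empirical distribution of types among the remaining points is within $\eps/(16D)$ of the distribution of types under $\mfm$, in total variation. The same holds for $M'$.

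By assumption we can couple sprinklings of $M$ and $M'$ so that their causal sets coincide with probability at least $\eps$. With positive probability they coincide and all four events above occur. Then both spacetimes have the same $\Theta$ and the same empirical distribution of types. So $\mfm$ and $\mfm'$ have a coupling $\pi$ under which the types agree with probability at least $1-\eps/(8D)$. The integral in the statement is at most $\eps/4+\eps/4+\eps/4$.
\end{proof}

\subsection{Necessity of the assumptions}\label{ss:examples}
The diameter bound cannot be omitted. As M\"uller \cite{Mul} observed, the causal set of a sufficiently long flat cylinder of unit volume is totally ordered with high probability, whatever its length. The next example shows that the curvature bound is needed too.

\begin{example}
Let $a>0$ be smooth, non-constant and $1$-periodic with $\int_0^1a^n=1$, so that $\bar a:=\int_0^1a<1$. On $(0,1)\times(\RR/\mathbb Z)^{n-1}$ consider $g_j=a(jt)^2(-dt^2+dy^2)$ for $j\in\mathbb N$. These metrics have unit volume and the causal order of the flat metric, and their volume measures converge weakly to the flat one. So for each fixed $k$ the laws $\nu_k$ converge to that of the flat slab. However, $\tau_j\leq\bar a$ everywhere, while in the flat slab a set of pairs of positive measure has $\tau>(1+\bar a)/2$. Hence the integral in Theorem~\ref{thm:main2} is bounded away from zero, for all $j$ and all couplings.
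\end{example}

Finally, even for flat spacetimes of bounded timelike diameter, one has to allow an exceptional set of small volume.

\begin{example}
Let $n\geq3$ and let $(S,h)$ be a complete hyperbolic $(n-1)$-manifold of finite volume with a cusp. The metric $-dt^2+t^2h$ is flat. If $\varphi\colon S\to[2,3]$ is smooth and $\log\varphi$ is $\frac12$-Lipschitz, then $M_\varphi:=\{1<t<\varphi(y)\}$ is globally hyperbolic, with timelike diameter $\sup\varphi-1$. Let $\varphi_j$ equal $2$ outside the $j$-th member of a sequence of cusp neighbourhoods with volume tending to zero, and equal $3$ far out in the cusp. For each $k$, the laws $\nu_k(M_{\varphi_j})$ converge to $\nu_k(M_2)$, but the timelike diameters are $2$ and $1$. After rescaling to unit volume, all these spacetimes lie in one class $\calM(n,0,D)$. Their Gromov--Hausdorff distance from $M_2$ in the sense of \cite{MS,Mul} is at least the difference of the timelike diameters, and so it does not tend to zero.
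\end{example}

\end{document}
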